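\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Asymptotically perfect Kakeya sets]%
  {Asymptotically perfect Kakeya sets \\ in binary vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05B25; secondary: 05B40, 51E20, 94B75.}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We find the asymptotic size of the smallest set $K\seq\F_2^n$ in which every
$r$-dimensional subspace has a translate: as $n\to\infty$, uniformly in $r$,
  $$ |K| = (1+o(1))\,2^{\,n-(n-r)/2^r}. $$
For instance, for $r=2$ the answer is $(\sqrt2+o(1))\,2^{3n/4}$. This is the
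size at which a random set contains, on average, just one translate of a given
subspace. The result gives an asymptotically exact solution, over the
two-element field, of a problem of Kopparty, Lev, Saraf, and Sudan.
\end{abstract}

\maketitle

\section{Introduction and summary of results.}\label{s:intro}

A subset $K$ of a finite vector space is a \emph{Kakeya set of rank $r$} if
every $r$-dimensional subspace has a coset lying inside $K$. For rank $1$,
fixed dimension, and growing field, the smallest size of such a set is known
asymptotically, through the work of Dvir \cite{b:d}, of Dvir, Kopparty, Saraf,
and Sudan \cite{b:dkss}, and of Bukh and Chao \cite{b:bc}. Much less is known
when the field is fixed and the dimension grows. In this paper we solve the
latter problem, asymptotically and for all ranks, over the field $\F_2$.

We write $\kappa(n,r)$ for the smallest size of a Kakeya set of rank $r$ in
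$\F_2^n$.

Kopparty, Lev, Saraf, and Sudan \cite{b:klss} studied Kakeya sets of arbitrary
rank over all finite fields. In the binary case their results give
\begin{equation}\label{e:klss}
  (1+2^{-r})^{-n}\,2^n \le \kappa(n,r) \le 2^{\,n-\lfloor n/2^r\rfloor+r}.
\end{equation}
The lower bound comes from the polynomial method. The upper bound comes from a
\emph{universal set} in the sense of \cite{b:abs}, containing a translate of
every set of size $2^r$. The two bounds are exponentially far apart, and
\cite{b:klss} ends with two questions. Are universal sets essentially optimal
for $r\ge 2$, in particular for rank $2$ over $\F_2$? Can the exponential
growth rate of the smallest Kakeya set be found in even one case other than
rank $1$ over $\F_2$?

Our results are expressed in terms of the quantity
  $$ \beta(n,r) := 2^{\,n-(n-r)/2^r}. $$
If every point of $\F_2^n$ is selected independently with probability
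$\beta(n,r)/2^n$, then the expected number of fully selected cosets of a given
$r$-dimensional subspace is exactly $1$. No Kakeya set is smaller than this
computation suggests.

\begin{proposition}\label{p:lower}
For all integers $n\ge r\ge 0$ we have $\kappa(n,r)\ge\beta(n,r)$.
\end{proposition}

The short proof is not ours. It is the squaring argument used by Alon,
Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{b:admpt} in their study
of linear hashing. An entropy inequality over the integers with the same
exponent is given by Pohoata and Zakharov \cite{b:pz}. Together with
\eqref{e:klss}, the proposition shows that universal sets have the optimal
order of magnitude over $\F_2$, and that
  $$ \lim_{n\to\infty} \frac1n\,\log_2\kappa(n,r) = 1-2^{-r}. $$
Thus it answers the first question for $\F_2$, and the second for infinitely
many cases. We have not seen this consequence recorded.

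There remains the question of the actual size of $\kappa(n,r)$. Universal sets
as constructed in \cite{b:klss} exceed $\beta(n,r)$ by a factor of order
$2^r$. A random set of size about $\beta(n,r)$ fails for a proportion of
about $1/e$ of all subspaces. Our main result is that the lower bound is
nevertheless asymptotically attained.

\begin{theorem}\label{t:main}
For every fixed integer $r\ge 1$, as $n\to\infty$ we have
  $$ \kappa(n,r) = (1+o(1))\,\beta(n,r). $$
In particular, $\kappa(n,2)=(\sqrt2+o(1))\,2^{3n/4}$.
\end{theorem}

We stress that $n$ runs through all integers, with no divisibility condition.

The case $r=1$ belongs to coding theory. A set with $K+K=\F_2^n$ is
essentially a parity check matrix of a linear code of covering radius $2$, and
$(|K|/\beta(n,1))^2$ is asymptotically the covering density of this code; see
\cite{b:chll}. Whether the density can tend to $1$ is a well-known question,
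included in Problem 40 of Green's list \cite{b:g}. Davydov, Marcugini,
Pambianco, and Wu \cite{b:dmpw} reach the density $2601/2048$, and the minimum
density of binary covering codes is also the subject of the recent preprint
\cite{b:cov}. Our proof includes $r=1$, but we claim novelty only for
$r\ge 2$.

The construction starts with a set containing many translates of almost every
subspace. It then passes repeatedly to larger spaces, each time dividing the
number of translates \emph{exactly} by two. Two parallel $r$-dimensional flats
form an $(r+1)$-dimensional cube. A linear device placed on this cube ensures
that, for every way of lifting their common direction, exactly one of the two
flats lifts. The difficulty is that the device acts on all faces of the cube
at once, so the pairings used in different parallel classes must agree. We
obtain such pairings by first passing to a suitable cover of the whole
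configuration. This step is in the spirit of the theorem that regular graphs
of equal degree have a common finite cover (see \cite{b:l}). The point here is
that the cover can be realized inside a vector space with no loss of
efficiency.

For large ranks a simpler argument gives an estimate valid in all dimensions.

\begin{theorem}\label{t:large}
For all integers $n\ge r\ge 1$ we have
  $$ \kappa(n,r) \le \big(1+O(r2^{-r})\big)\,\beta(n,r), $$
where the implicit constant is absolute.
\end{theorem}

Combining these results, we determine both the size of the smallest Kakeya set
and the size of its complement.

\begin{corollary}\label{c:uniform}
Uniformly in $r\in[1,n]$, we have
\begin{align*}
  \kappa(n,r) &= (1+o(1))\,\beta(n,r) &&\text{as $n\to\infty$}, \\
  2^n-\kappa(n,r) &= (1+o(1))\,\big(2^n-\beta(n,r)\big)
                                      &&\text{as $n-r\to\infty$}.
\end{align*}
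\end{corollary}

When $2^r$ is much larger than $n-r$, the second formula concerns the largest
set which no linear map takes onto $\F_2^{n-r}$. In that range it goes back,
in substance, to \cite{b:admpt}.

Proposition~\ref{p:lower} is proved in Section~\ref{s:lower}.
Section~\ref{s:tools} contains three auxiliary constructions.
Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and
Theorem~\ref{t:large} and Corollary~\ref{c:uniform} in Section~\ref{s:large}.
Section~\ref{s:conclusion} lists what remains open.

\section{Proof of Proposition \ref{p:lower}.}\label{s:lower}

We use induction on $r$, starting from $\kappa(n,0)=1=\beta(n,0)$. Let
$r\ge1$, and let $K\seq\F_2^n$ be a Kakeya set of rank $r$. For $d\ne0$, the
set $K\cap(K+d)$ is a union of cosets of $\{0,d\}$, and it contains a
translate of every $r$-dimensional subspace through $d$. Its image in
$\F_2^n/\{0,d\}$ is therefore a Kakeya set of rank $r-1$, whence
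  $$ |K\cap(K+d)| \ge 2\beta(n-1,r-1). $$
A fortiori, this inequality holds for $d=0$. Summation over all $d$ gives
  $$ |K|^2 \ge 2^{n+1}\beta(n-1,r-1) = \beta(n,r)^2, $$
as required. \hfill$\Box$

\section{Three auxiliary constructions.}\label{s:tools}

From now on $r\ge1$ and
  $$ k := 2^r. $$
All vector spaces are finite and, unless stated otherwise, are over $\F_2$. A
\emph{flat} is an affine subspace of dimension $r$, and its \emph{direction}
is the linear subspace parallel to it. A \emph{cube} is an affine subspace of
dimension $r+1$, and its \emph{faces} are the flats contained in it. Thus, the
union of two distinct parallel flats is a cube, and if $F$ is a face of a cube
$C$, then $C\stm F$ is the face parallel to $F$.

For a subset $K$ of a vector space $G$ we put
  $$ \omega(K) := \frac{|K|^k}{k\,|G|^{k-1}},
       \qquad\text{so that}\qquad |K|=\omega(K)^{1/k}\,\beta(\dim G,r). $$
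The ambient space will always be clear from the context.

Let $G$ and $W$ be vector spaces. A \emph{lift} of an affine subspace
$F\seq G$ is the graph, in $G\oplus W$, of an affine map $w\colon F\to W$. If
$F$ is a flat with direction $L$ and $y\colon L\to W$ is the linear part of
$w$, we speak of a \emph{$y$-lift}. Its direction is the graph of $y$, which
we denote by $L_y$. Every $r$-dimensional subspace of $G\oplus W$ projecting
injectively to $G$ has the form $L_y$.

The first lemma is a variant of the universal set construction of
\cite{b:klss}. It will take care of exceptional directions at a small cost.

\begin{lemma}\label{l:patch}
Let $s\in[1,r]$ and $m\ge1$ be integers, and let $V$ be a space of dimension
$n\ge km$. Suppose that $\xi_1,\ldots,\xi_s\colon V\to\F_2^m$ are linear maps
such that $(\xi_1,\ldots,\xi_s)\colon V\to\F_2^{sm}$ is surjective. Then there
is a set $P\seq V$ with
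  $$ |P| \le 2k\,2^{-m/k}\beta(n,r) $$
which contains a translate of every $r$-dimensional subspace possessing
linearly independent vectors $y_1,\ldots,y_s$ with
$\xi_1(y_1)+\dotsb+\xi_s(y_s)=0$.
\end{lemma}

For $s=1$ these are exactly the subspaces on which $\xi_1$ is not injective.

\begin{proof}
Put $d:=\lfloor(n+m)/k\rfloor\ge m$, and let $e_1,\ldots,e_r$ be the standard
basis of $\F_2^r$. For $t\in\F_2^r$ let $d_t:=d-m$ if
$t\in\{0,e_1,\ldots,e_s\}$, and $d_t:=d$ otherwise. Since
$sm+\sum_t d_t=kd-m\le n$, there are linear maps
$\eta_t\colon V\to\F_2^{d_t}$ such that all the $\xi_i$ and $\eta_t$ are
jointly surjective. Define
  $$ U_0 := \ker\eta_0\cap\ker(\xi_1+\dotsb+\xi_s), \qquad
     U_{e_i} := \ker\eta_{e_i}\cap\ker\xi_i \quad (1\le i\le s), $$
and $U_t:=\ker\eta_t$ for all other $t$. Every $U_t$ has codimension $d$, so
their union $P$ satisfies $|P|\le k2^{n-d}\le 2k\,2^{-m/k}\beta(n,r)$.

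Given a subspace as in the statement, extend $y_1,\ldots,y_s$ to its basis
$y_1,\ldots,y_r$, and write $y(t):=t_1y_1+\dotsb+t_ry_r$. Choose $x\in V$ with
$\xi_i(x)=\xi_i(y_i)$ for all $i\le s$ and $\eta_t(x)=\eta_t(y(t))$ for all
$t$. Then $\xi_1(x)+\dotsb+\xi_s(x)=0$, and it follows that $x+y(t)\in U_t$
for every $t\in\F_2^r$.
\end{proof}

The second lemma is a concatenation of the kind familiar from the theory of
covering codes; cf.\ \cite{b:chll,b:dmpw}.

\begin{lemma}\label{l:interp}
Let $K$ be a subset of a space $G$, and let $a$ and $M$ be positive integers
with $2^a\ge\max\{|K|,M\}$. There are a space $W$ of dimension $ka$ and a set
$K'\seq K\times W$ with $\omega(K')=M^k\omega(K)$ such that every flat
$F\seq K$ has, for every $y$, exactly $M^k$ $y$-lifts contained in $K'$.
\end{lemma}

\begin{proof}
Let $W$ consist of the polynomials over $\F_{2^a}$ of degree smaller than $k$.
Choose distinct elements $z_v\in\F_{2^a}$ for $v\in K$, and a set
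$S\seq\F_{2^a}$ of size $M$. Put
  $$ K' := \{(v,p)\in K\times W\colon p(z_v)\in S\}. $$
Then $|K'|=M2^{(k-1)a}|K|$, which gives the value of $\omega(K')$. The affine
maps $w\colon F\to W$ with linear part $y$ differ from each other by arbitrary
constants from $W$. By interpolation, exactly one of them has prescribed
values $w(v)(z_v)$ at the $k$ points $v\in F$.
\end{proof}

The third lemma lets us impose linear conditions on the fibre over each point.
If the conditions along every flat under consideration satisfy $j$ independent
linear relations, then $\omega$ drops by the factor $2^j$, and these relations
are the only obstructions to lifting.

\begin{lemma}\label{l:extension}
Let $K$ be a subset of a space $G$, and let $\cF$ be a non-empty family of
flats contained in $K$. Suppose that for each $v\in K$ we are given a subspace
$X_v$ of a space $X$, and a linear functional $c_v$ on $X_v$. Suppose further
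that all the spaces
  $$ R_F := \Big\{ (\chi_v)_{v\in F}\colon \chi_v\in X_v,\
                       \sum_{v\in F}\chi_v=0 \Big\} \qquad (F\in\cF) $$
have the same dimension $j$. Then there are a space $W$ with
$\dim W\equiv-j\pmod k$, an embedding of $X$ into the dual space $W^*$, and a
set $K'\seq K\times W$ with the following properties.
\begin{enumerate}
\item[(i)] $\omega(K')=2^{-j}\omega(K)$.
\item[(ii)] If $(v,w)\in K'$ and $\chi\in X_v$, then $\chi(w)=c_v(\chi)$.
\item[(iii)] Let $F\in\cF$, and let $w\colon F\to W$ be any affine map with
  linear part $y$. Then $K'$ contains at most one $y$-lift of $F$, and it
  contains one if and only if
  $$ \sum_{v\in F}\big(\chi_v(w(v))+c_v(\chi_v)\big)=0
                       \quad\text{for all $(\chi_v)\in R_F$}. $$
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find an integer $a$, a space $X'\supseteq X$, and subspaces
$X'_v\le X'$ containing $X_v$, such that
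\begin{equation}\label{e:span}
  \dim X'=ka-j,\qquad \dim X'_v=a\quad(v\in K),\qquad
                         \sum_{v\in F}X'_v=X'\quad(F\in\cF).
\end{equation}
Indeed, let $W$ then be the dual of $X'$, extend each $c_v$ to $X'_v$, and put
  $$ K' := \{(v,w)\in K\times W\colon
                 \chi(w)=c_v(\chi)\ \text{for all}\ \chi\in X'_v\}. $$
Property (ii) is clear, and (i) follows from $|K'|=2^{(k-1)a-j}|K|$. For
$F\in\cF$ the summation map $\bigoplus_{v\in F}X'_v\to X'$ is onto. Its kernel
has dimension $j$ and contains $R_F$, hence equals $R_F$. By duality, the
restriction map $W\to\bigoplus_{v\in F}(X'_v)^*$ is injective, and its image
is the annihilator of $R_F$. The $y$-lifts of $F$ are the graphs of the maps
$w+w_0$ with $w_0\in W$. Such a graph lies in $K'$ exactly when
$\chi(w_0)=\chi(w(v))+c_v(\chi)$ for all $v\in F$ and $\chi\in X'_v$. This
gives (iii).

We turn to \eqref{e:span}. Adjoining new independent vectors to $X$ and to the
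spaces $X_v$, we may assume that all $X_v$ have the same dimension $a_0$; this
does not change the spaces $R_F$. Each of the sums $Y_F:=\sum_{v\in F}X_v$,
$F\in\cF$, now has dimension $ka_0-j$. Fix $Q=2^s>|\cF|$. Enlarging $X$ once
more, we may assume that the common codimension of the $Y_F$ in $X$ is $sb$,
with an integer $b\ge1$.

For $v\in K$ let $Z_v$ be the space over $\F_Q$ with the basis $z_{v,F,i}$
($F\in\cF$, $1\le i\le b$), and denote its dimension by $a_1:=b|\cF|$. Put
  $$ Z := \bigoplus_{v\in K}Z_v, \qquad Z_F := \bigoplus_{v\in F}Z_v. $$
Let $N_F\le Z_F$ be the $\F_Q$-span of the $b$ vectors
$\sum_{v\in F}z_{v,F,i}$. The sum of the spaces $N_F$ is direct. Since no
member of $\cF$ contains another, this sum meets each $Z_F$ exactly in $N_F$.

Let $N$ be a maximal $\F_Q$-subspace of $Z$ with $N\cap Z_F=N_F$ for all
$F\in\cF$. The spaces $N+Z_F$ all have the same dimension. If they were proper
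then, as $|\cF|<Q$, some vector would lie outside all of them and could be
adjoined to $N$. Hence $N+Z_F=Z$ for all $F\in\cF$. In other words, the
quotient map $\pi\colon Z\to Z/N$ takes each $Z_F$ onto $Z/N$, with kernel
$N_F$.

We now view these spaces over $\F_2$. The $N_F$ are independent and have
dimension $sb$. Consequently, there is a linear map $\alpha\colon Z\to X$
taking each $N_F$ onto a complement of $Y_F$. Define
  $$ X' := X\oplus Z/N, \qquad
     X'_v := X_v+\{(\alpha(z),\pi(z))\colon z\in Z_v\}, \qquad
     a := a_0+sa_1. $$
For $F\in\cF$, the sum $\sum_{v\in F}X'_v$ contains $Y_F+\alpha(N_F)=X$ and
projects onto $Z/N$, so it equals $X'$. Furthermore,
  $$ \dim X' = (ka_0-j+sb)+s(ka_1-b) = ka-j, $$
which is at least $a$ because $ka_0-j=\dim Y_F\ge a_0$. Finally,
$\dim X'_v\le a$, and enlarging the spaces $X'_v$ within $X'$ where necessary
we obtain \eqref{e:span}.
\end{proof}

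\section{Proof of Theorem \ref{t:main}.}\label{s:main}

We first describe the objects on which the construction operates. For an
integer $\lambda\ge1$, a \emph{$\lambda$-fold system} in a space $G$ is a
triple $(K,\cL,\cF)$ where $K\seq G$, $\cL$ is a non-empty family of
$r$-dimensional subspaces of $G$, and $\cF$ is a family of flats contained in
$K$, subject to two conditions:
\begin{enumerate}
\item[(a)] all flats of $\cF$ have their directions in $\cL$, and each member
  of $\cL$ is the direction of exactly $\lambda$ of them;
\item[(b)] if $C$ is the union of two distinct parallel flats from $\cF$, then
  every face of $C$ with direction in $\cL$ belongs to $\cF$.
\end{enumerate}
We call the cubes in (b) the \emph{cubes of the system}. A \emph{numbering} of
the system is a map $\nu\colon\cF\to\{1,\ldots,\lambda\}$, bijective on each
parallel class, with the following property:
\begin{enumerate}
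\item[(c)] for every cube $C$ of the system, the unordered pair
  $\{\nu(F),\nu(C\stm F)\}$ is the same for all faces $F$ of $C$ belonging
  to $\cF$.
\end{enumerate}
We denote this pair by $\nu(C)$.

Two simple observations will be used in both of the next lemmas.

First, condition (b) passes to lifts. Suppose that $K'\seq K\times W$ contains
at most one $y$-lift of each $F\in\cF$, for each $y$. Let $\cL'$ be any family
of subspaces $L_y$ with $L\in\cL$. Let $\cF'$ consist of all lifts of members
of $\cF$ which lie in $K'$ and have direction in $\cL'$. Two distinct parallel
flats from $\cF'$ project onto distinct parallel flats from $\cF$, so their
union $C'$ is a lift of a cube $C$ of the original system. A face of $C'$ with
direction in $\cL'$ is a lift of a face of $C$ with direction in $\cL$, and
therefore belongs to $\cF'$.

Second, the support of a non-zero affine function $f\colon C\to\F_2$ on a cube
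$C$ is either a face or the whole cube. Hence, if $f$ is supported in
$C\cap F$ for a flat $F$, then $F$ is a face of $C$ and $f$ is its indicator
function $1_F$.

\begin{lemma}\label{l:halving}
Let $(K,\cL,\cF)$ be a numbered $2\lambda$-fold system in $G$. There are a
space $W$ with $\dim W\equiv-1\pmod k$ and a numbered $\lambda$-fold system
$(K',\cL',\cF')$ in $G\oplus W$ such that $\omega(K')=\omega(K)/2$ and $\cL'$
consists of all subspaces $L_y$ with $L\in\cL$.
\end{lemma}

\begin{proof}
Call a cube $C$ of the system \emph{marked} if $\nu(C)=\{2i-1,2i\}$ for some
$i$. By (b) and (c), every $F\in\cF$ is a face of exactly one marked cube.

For a marked cube $C$, let $X_C$ be the space of all functions $C\to\F_2$
modulo the affine ones. For $v\in C$ let $\chi_{C,v}\in X_C$ be the class of
the indicator function of $v$. Thus,
\begin{equation}\label{e:affine}
  \sum_{v\in C}f(v)\chi_{C,v}=0 \quad\text{if and only if $f$ is affine}.
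\end{equation}
Let $X$ be the direct sum of the spaces $X_C$. Let $X_v$ be spanned by the
vectors $\chi_{C,v}$, where $C$ runs over the marked cubes containing $v$.
These vectors are non-zero and lie in different summands, so they form a basis
of $X_v$. We may therefore define functionals $c_v$ by requiring, for each
marked $C$, that $c_v(\chi_{C,v})=1$ for one chosen point $v\in C$, and
$c_v(\chi_{C,v})=0$ for all its other points.

Fix $F\in\cF$, and let $C$ be the marked cube having $F$ as a face. By
\eqref{e:affine} and the second observation, the only non-zero element of
$R_F$ is $(\chi_{C,v})_{v\in F}$. Thus Lemma~\ref{l:extension} applies with
$j=1$; let $W$ and $K'$ be the resulting space and set.

Let $L$ be the direction of $F$. Given a linear map $y\colon L\to W$, choose
an affine map $w\colon C\to W$ whose linear part extends $y$. For
$E\in\{F,C\stm F\}$, the set $K'$ contains a $y$-lift of $E$ if and only if
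  $$ \sigma(E) := \sum_{v\in E}\big(\chi_{C,v}(w(v))+c_v(\chi_{C,v})\big) $$
vanishes, and the lift is then unique. Write $w(v)=\sum_b f_b(v)w_b$, where
the $w_b$ form a basis of $W$ and the $f_b$ are affine functions on $C$. By
\eqref{e:affine},
  $$ \sigma(F)+\sigma(C\stm F)
       = \sum_b\Big(\sum_{v\in C}f_b(v)\chi_{C,v}\Big)(w_b)+1 = 1. $$
Hence exactly one of $F$ and $C\stm F$ has a $y$-lift in $K'$.

Let $\cF'$ consist of all lifts in $K'$ of members of $\cF$. We have shown
that each $L_y$ is the direction of exactly $\lambda$ of them, one for every
pair of numbers $\{2i-1,2i\}$. Condition (b) holds by the first observation.
To a lift of $F$ we assign the number $\lceil\nu(F)/2\rceil$. This is
bijective on each parallel class, and (c) is inherited because every cube of
the new system is a lift of a cube of the old one.
\end{proof}

A given system need not admit a numbering. The next lemma produces one in a
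larger space, without changing $\omega$. Each lifted flat receives a label
from $\F_2^m$, and parallel flats are numbered in the order of their labels.
The only directions lost are those where two labels coincide.

\begin{lemma}\label{l:numbering}
Let $(K,\cL,\cF)$ be a $\lambda$-fold system in $G$, and let $m\ge1$ be an
integer with $2^m\ge\lambda$. Fix a basis $e_{L,1},\ldots,e_{L,r}$ of each
$L\in\cL$. There are a space $W$ with $\dim W\equiv0\pmod k$, jointly
surjective linear maps
  $$ \xi_{F,i}\colon W\to\F_2^m \qquad (F\in\cF,\ 1\le i\le r), $$
and a numbered $\lambda$-fold system $(K',\cL',\cF')$ in $G\oplus W$ with
$\omega(K')=\omega(K)$, such that $\cL'$ consists of all those $L_y$,
$L\in\cL$, for which the $\lambda$ labels
  $$ \varphi_F(y) := \sum_{i=1}^r \xi_{F,i}\big(y(e_{L,i})\big)
                 \qquad (F\in\cF\ \text{with direction}\ L) $$
are pairwise distinct.
\end{lemma}

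\begin{proof}
Let $\Xi$ be the space with the basis $\xi_{F,i,h}$, where $F\in\cF$,
$1\le i\le r$, and $1\le h\le m$. Suppose that $F\in\cF$ has direction $L$,
and that $f$ is an affine function on a cube having a face parallel to $F$.
Denoting the linear part of $f$ by $\bar f$, we put
  $$ D_{F,h}f := \sum_{i=1}^r \bar f(e_{L,i})\,\xi_{F,i,h} \in \Xi. $$
This vector is zero exactly when $\bar f$ vanishes on $L$. Vectors
corresponding to different pairs $(F,h)$ involve disjoint sets of basis
elements.

For each cube $C$ of the system, let $L_0,\ldots,L_p$ be the members of $\cL$
occurring as directions of faces of $C$. For $0\le g\le p$, list the flats of
$\cF$ with direction $L_g$ as $F_{g,1},\ldots,F_{g,\lambda}$ so that the first
two are faces of $C$; this is possible by (b). The dependence of $p$, $L_g$,
and $F_{g,l}$ on $C$ is suppressed. For every quadruple
  $$ u=(C,g,l,h) \qquad (1\le g\le p,\ 1\le l\le\lambda,\ 1\le h\le m) $$
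and every affine function $f$ on $C$, we write
  $$ T_uf := D_{F_{0,l},h}f+D_{F_{g,l},h}f. $$

Let $X$ be the space obtained from $\Xi$ by adjoining generators $\chi_{u,v}$,
one for each $u=(C,g,l,h)$ and each $v\in C$, subject only to the relations
\begin{equation}\label{e:relations}
  \sum_{v\in C}f(v)\chi_{u,v} = T_uf \qquad (f\ \text{affine on}\ C).
\end{equation}
Both sides are linear in $f$. It follows that $\Xi$ embeds into $X$, and that
for arbitrary functions $f_u$ we have
\begin{equation}\label{e:dependence}
  \sum_u\sum_v f_u(v)\chi_{u,v}=0 \quad\Longleftrightarrow\quad
      \text{all $f_u$ are affine and}\ \sum_u T_uf_u=0.
\end{equation}
For $v\in K$, let $X_v$ be spanned by all the $\chi_{u,v}$, and let $c_v:=0$.

We claim that $R_F=0$ for every $F\in\cF$. Let $L$ be the direction of $F$. An
element of $R_F$ is given by functions $f_u$, supported in $F$, for which the
sum on the left of \eqref{e:dependence} vanishes. By the second observation,
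$f_u=0$ unless $F$ is a face of the cube $C$ occurring in $u$, in which case
$f_u=a_u1_F$ with $a_u\in\F_2$. Thus
\begin{equation}\label{e:au}
  \sum_u a_uT_u1_F=0,
\end{equation}
where the sum extends over the quadruples whose cube has $F$ as a face.

Consider such a cube $C$, and let $g_0$ be the index with $L_{g_0}=L$. The
linear part of the function $1_F$ on $C$ has kernel $L$. Hence the vector
$D_{F_{g,l},h}1_F$ is zero for $g=g_0$ and non-zero for $g\ne g_0$. Moreover,
any $L_g\ne L$ determines the cube, since $C=F+L_g$. The non-zero vectors
arising from different $(C,g,l,h)$, with $0\le g\le p$, therefore correspond
to different pairs $(F_{g,l},h)$, and so are linearly independent. Now fix
$C,l,h$ and abbreviate $a_g:=a_{(C,g,l,h)}$. In \eqref{e:au}, the vectors
$D_{F_{g,l},h}1_F$ for $g=0,1,\ldots,p$ appear with the coefficients
  $$ a_1+\dotsb+a_p,\quad a_1,\quad\ldots,\quad a_p. $$
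By independence, all of these coefficients vanish, except possibly that with
index $g_0$. Since their sum is zero, that one vanishes too. This proves the
claim.

We apply Lemma~\ref{l:extension} with $j=0$. We obtain $W$ and $K'$ with
$\omega(K')=\omega(K)$, such that every $F\in\cF$ has exactly one $y$-lift in
$K'$ for every $y$. The $\xi_{F,i,h}$ are now independent linear functionals
on $W$, so the maps $\xi_{F,i}:=(\xi_{F,i,1},\ldots,\xi_{F,i,m})$ are jointly
surjective. Define $\cL'$ as in the statement; it is non-empty by joint
surjectivity and $2^m\ge\lambda$. Let $\cF'$ consist of all lifts in $K'$ of
members of $\cF$ with direction in $\cL'$. By the first observation,
$(K',\cL',\cF')$ is a $\lambda$-fold system. Fix a linear order on $\F_2^m$,
give the $y$-lift of $F$ the label $\varphi_F(y)$, and number each parallel
class in the increasing order of labels.

It remains to verify (c). A cube $C'$ of the new system is the graph of an
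affine map $w\colon C\to W$, where $C$ is a cube of the old system. Let $z$ be
the linear part of $w$. Write $w(v)=\sum_bf_b(v)w_b$, where the $w_b$ form a
basis of $W$ and the $f_b$ are affine functions on $C$. For $u=(C,g,l,h)$,
Lemma~\ref{l:extension}(ii) and \eqref{e:relations} give
  $$ 0 = \sum_{v\in C}\chi_{u,v}(w(v)) = \sum_b\,(T_uf_b)(w_b). $$
On the other hand, if $F\in\cF$ has direction $L\in\{L_0,\ldots,L_p\}$, then
  $$ \sum_b\,(D_{F,h}f_b)(w_b) = \sum_{i=1}^r\xi_{F,i,h}\big(z(e_{L,i})\big), $$
which is the $h$th coordinate of $\varphi_F(z|_L)$. Consequently,
  $$ \varphi_{F_{g,l}}(z|_{L_g}) = \varphi_{F_{0,l}}(z|_{L_0})
                   \qquad (0\le g\le p,\ 1\le l\le\lambda). $$
Thus, the parallel classes of all faces of $C'$ belonging to $\cF'$ carry one
and the same list of labels. In each class, the two faces of $C'$ carry the
first two labels of this list. They therefore receive the same pair of numbers
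in each class, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\eps>0$. In view of Proposition~\ref{p:lower}, it suffices to show that
$\kappa(n,r)\le(1+3\eps)\beta(n,r)$ for all sufficiently large $n$ in any
given residue class modulo $k$. Until the final application of
Lemma~\ref{l:interp}, all our choices depend only on $r$, $\eps$, and this
residue class.

Choose a positive integer $t\equiv r-n\pmod k$ so large that
$M:=\lceil2^{t/k}\rceil\le(1+\eps)2^{t/k}$. Next, choose $n_0\ge r$ with
  $$ 2^{n_0}\ge M \qquad\text{and}\qquad 2k\,2^{-n_0/k}\le\eps. $$
Let $G_0:=\F_2^{n_0}$, so that $\omega(G_0)=2^{n_0-r}$. Put
  $$ \lambda := M^k2^{n_0-r}, \qquad j := n_0-r+t; $$
then $2^j\le\lambda\le(1+\eps)^k2^j$.

Apply Lemma~\ref{l:interp} to $K=G_0$, with $a=n_0$ and this value of $M$. We
obtain a set $K_1$ with $\omega(K_1)=\lambda$ in a space $G_1$ of dimension
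$(k+1)n_0$. Let $\cL_1$ consist of the $r$-dimensional subspaces of $G_1$
projecting injectively to $G_0$, and let $\cF_1$ consist of all flats in $K_1$
with direction in $\cL_1$. An $r$-dimensional subspace of $G_0$ has
$2^{n_0-r}$ cosets, each with $M^k$ $y$-lifts in $K_1$. Hence (a) holds, and
(b) is trivial. Thus $(K_1,\cL_1,\cF_1)$ is a $\lambda$-fold system.

Choose $m$ with
  $$ 2^m\ge\lambda \qquad\text{and}\qquad |\cF_1|^2\cdot2k\,2^{-m/k}\le\eps. $$
Lemma~\ref{l:numbering} yields a numbered $\lambda$-fold system
$(K_2,\cL_2,\cF_2)$ in a space $G_2=G_1\oplus W$, with $\omega(K_2)=\lambda$
and $\dim G_2\equiv n_0\pmod k$. Remove from $\cF_2$ all flats with numbers
exceeding $2^j$. If two remaining parallel flats form a cube $C$, then both
elements of $\nu(C)$ are at most $2^j$, so that no face of $C$ has been
removed. We are therefore left with a numbered $2^j$-fold system.

Now apply Lemma~\ref{l:halving} $j$ times. The result is a $1$-fold system
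$(K_3,\cL_3,\cF_3)$ in a space $G_3$, with
  $$ \omega(K_3)=2^{-j}\lambda\le(1+\eps)^k, \qquad
     \dim G_3\equiv n_0-j=r-t\equiv n\pmod k. $$
For large $n$ we can apply Lemma~\ref{l:interp} to $K_3$, with $M=1$ and
$a=(n-\dim G_3)/k$. This gives a set $K_4$ in an $n$-dimensional space $V$,
with
  $$ |K_4| \le (1+\eps)\,\beta(n,r). $$
We have natural projections $V\to G_3\to G_2\to G_1\to G_0$. No direction is
lost in Lemmas~\ref{l:halving} and~\ref{l:interp}, so $K_4$ contains a
translate of every $r$-dimensional subspace of $V$ whose image in $G_2$
belongs to $\cL_2$.

The remaining subspaces are of two kinds, and for large $n$ both are handled
by Lemma~\ref{l:patch}. Those of the first kind do not project injectively to
$G_0$. By the case $s=1$ of the lemma, with $n_0$ in place of $m$, they all
have translates in a set of size at most $\eps\beta(n,r)$.

A subspace of the second kind has image $L_y$ in $G_2$, where $L\in\cL_1$ and
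$\varphi_F(y)=\varphi_{F'}(y)$ for two distinct flats $F,F'\in\cF_1$ with
direction $L$. Let $y_1,\ldots,y_r$ be its basis lying over
$e_{L,1},\ldots,e_{L,r}$, and let $\xi_i$ be the composition of the projection
$V\to W$ with $\xi_{F,i}+\xi_{F',i}$. The maps $\xi_1,\ldots,\xi_r$ depend
only on the pair $(F,F')$, are jointly surjective, and satisfy
$\xi_1(y_1)+\dotsb+\xi_r(y_r)=0$. We apply Lemma~\ref{l:patch} with $s=r$ once
for each pair. By the choice of $m$, the resulting sets have total size at
most $\eps\beta(n,r)$.

Adding all these sets to $K_4$, we obtain a Kakeya set of rank $r$ in $V$ with
at most $(1+3\eps)\beta(n,r)$ elements.
\end{proof}

\section{Proof of Theorem \ref{t:large} and Corollary \ref{c:uniform}.}
  \label{s:large}

Both proofs use the estimate
\begin{equation}\label{e:random}
  \kappa(n,r) \le n^{2/k}\beta(n,r)+1 \qquad (n>r\ge1),
\end{equation}
which comes from the standard random construction. To prove it, we may assume
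that $p:=n^{2/k}\beta(n,r)/2^n<1$. Select the points of $\F_2^n$ independently
with probability $p$. A given $r$-dimensional subspace has no fully selected
coset with probability $(1-p^k)^{2^{n-r}}\le e^{-n^2}$. We add all such
subspaces to the selected set. As there are at most $2^{rn}$ subspaces, the
expected number of added points is at most $2^{r(n+1)}e^{-n^2}<1$, and
\eqref{e:random} follows.

\begin{proof}[Proof of Theorem \ref{t:large}]
For $n=r$ we have $\kappa(n,r)=\beta(n,r)$. If $r<n\le4k^3$, then the
assertion follows from \eqref{e:random}, since $\beta(n,r)\ge k$ and
$n^{2/k}\le2^{(6r+4)/k}=1+O(r/k)$.

Suppose that $n>4k^3$, and choose $n_1\equiv n\pmod k$ with
$k^2\le n_1<k^2+k$. By the case just treated, $\F_2^{n_1}$ contains a Kakeya
set $K$ of rank $r$ with $\omega(K)^{1/k}=1+O(r/k)$. Apply
Lemma~\ref{l:interp} with $M=1$ and $a=(n-n_1)/k\ge n_1$. The resulting set
has size $(1+O(r/k))\beta(n,r)$, and it contains a translate of every
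$r$-dimensional subspace projecting injectively to $\F_2^{n_1}$. By
Lemma~\ref{l:patch} with $s=1$ and $m=n_1$, the other subspaces require at
most $2k\,2^{-k}\beta(n,r)=O(\beta(n,r)/k)$ further points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:uniform}]
For the first formula we combine Proposition~\ref{p:lower} with
Theorem~\ref{t:large} for large $r$, and with Theorem~\ref{t:main} for the
finitely many remaining values of $r$.

For the second formula, let $d:=n-r\to\infty$; notice that
$\beta(n,r)=2^{n-d/k}$. Passing to subsequences, we may assume that $d/k$
either is bounded away from $0$ or tends to $0$. In the former case
$\beta(n,r)=O(2^n-\beta(n,r))$, and the second formula follows from the first.

In the latter case $2^n-\beta(n,r)=(\ln2+o(1))\,d2^d$. By
Proposition~\ref{p:lower}, we only need a matching lower bound for
$2^n-\kappa(n,r)$. Put $r':=\min\{r,\lfloor3\log_2d\rfloor\}$ and $n':=d+r'$,
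so that $d/2^{r'}\to0$. We use the lifting lemma of
\cite[Appendix]{b:klss}, which extends \cite[Remark~4.19]{b:eot}: if $K$ is a
Kakeya set of rank $r'$ in a subspace $\F_2^{n'}\le\F_2^n$ with $n-n'=r-r'$,
then $K\cup(\F_2^n\stm\F_2^{n'})$ is a Kakeya set of rank $r$ in $\F_2^n$.
Together with \eqref{e:random}, this gives
\begin{align*}
  2^n-\kappa(n,r) &\ge 2^{n'}-\kappa(n',r') \\
    &\ge 2^{n'}\Big(1-2^{-(d-2\log_2n')/2^{r'}}\Big)-1
     = (\ln2+o(1))\,d2^d,
\end{align*}
as required.
\end{proof}

\section{Conclusion.}\label{s:conclusion}

Over $\F_2$, the smallest Kakeya set of rank $r$ has asymptotically the size
$\beta(n,r)$ predicted by counting, whatever the rank. Universal sets thus
have the right exponent but not the right constant, and the bound given by the
polynomial method in \eqref{e:klss} has the wrong exponent for every fixed
$r$.

Two problems are left open. The first is the rate of convergence in
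Theorem~\ref{t:main}. Each halving step increases the dimension at least
exponentially, so our proof gives an extremely slow rate. It would be
interesting to know whether $\kappa(n,2)/\beta(n,2)-1$ tends to zero
exponentially fast.

The second problem concerns fields with $q\ge3$ elements, on which we have
obtained no new results. Both halves of our argument are specific to $\F_2$:
the lower bound uses the fact that any two points form a line, and the
construction uses the fact that any two parallel flats form a cube. In
particular, the growth rate of the smallest Kakeya set of rank $1$ in
$\F_3^n$, singled out in \cite{b:klss}, remains undetermined.

\end{document}
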